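\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Differentiation of Abelian Functions of $(n,s)$-Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve in closed form the problem of differentiation of Abelian functions of $(n,s)$-curves, for all coprime $n$ and $s$ and any modality. The coefficients of the derivations are residues of explicit series, and two formulas give their commutators. This extends the known explicit solutions for hyperelliptic curves, where $n=2$. We also prove that for every $(n,s)$ the sigma function is, up to a constant factor, the only power series solution of its heat equations. This answers a question of Eilbeck, Gibbons, \^Onishi and Yasuda.
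\end{abstract}

\maketitle

\section*{Introduction}

Let $2\leqslant n<s$ be coprime integers and $g=(n-1)(s-1)/2$. Denote by $S$ the semigroup $\{ni+sj: i,j\geqslant0\}$ and by $G$ the set of its $g$ gaps. For $w=ni+sj$ with $i\geqslant0$, $0\leqslant j<n$, put $e_w=x^iy^j$. Let $W$ be the set of the $2g$ such numbers $w$ with $i\leqslant s-2$, $j\leqslant n-2$. An \emph{$(n,s)$-curve} $\mathcal V_\lambda$ is the curve
\[
f(x,y,\lambda)=y^n-x^s-\sum_{w\in W,\ w<ns}\lambda_{ns-w}\,e_w=0,
\]
completed by one point $\infty$. We use the weights $\wt x=n$, $\wt y=s$, $\wt\lambda_k=k$.

The number $m$ of elements of $W$ greater than $ns$ is the \emph{modality}. It is zero only for $n=2$ and for $(n,s)=(3,4),(3,5)$. There are $N=2g-m$ parameters. Put $R=\mathbb C[\lambda]$, let $\Sigma\subset\mathbb C^N$ be the set of $\lambda$ for which the affine curve is singular, and let $\mathcal B=\mathbb C^N\setminus\Sigma$.

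Let $\mathcal F$ be the field of meromorphic functions on the total space of the bundle of Jacobians over $\mathcal B$. We regard its elements as functions of $(u,\lambda)\in\mathbb C^g\times\mathcal B$ that are Abelian in $u$. The periods depend on $\lambda$, so the operators $\partial/\partial\lambda_k$ do not preserve $\mathcal F$. The \emph{problem of differentiation} asks for $g+N$ independent vector fields that do.

For $n=2$ it was solved explicitly in genus $1$ by Frobenius and Stickelberger \cite{FS}, in genus $2$ by Buchstaber \cite{B2}, in genus $3$ by Bunkova \cite{B3}, and in genus $4$ by Buchstaber and Bunkova \cite{B4}. The same authors later treated hyperelliptic curves in general \cite{BB23,BB24}. For $(n,s)$-curves, Buchstaber and Leykin \cite{BL04,BL08} reduced the problem to finding the Gauss--Manin connection in a symplectic basis, and linked it to heat equations for the sigma function. In this scheme the basis and the connection remain to be computed for each pair $(n,s)$.

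Eilbeck, Gibbons, \^Onishi and Yasuda \cite{EGOY} worked the scheme out in detail. For $g\leqslant3$ they proved that the heat equations have a one-dimensional space of solutions, and deduced the formula that expresses $\sigma$ through the theta function and the discriminant. They leave one-dimensionality open in general. For $n=2$ and some cases of positive modality they refer to a sequel, which we have not seen. Uniqueness under a prescribed initial condition at $\lambda=0$ is stated in the survey \cite{Ber}.

We obtain the following results for all $(n,s)$.
\begin{enumerate}
\item Closed formulas for the derivations, their action on the $\wp$-functions, and their commutators (Theorems \ref{main} and \ref{comm}). The operators of \cite{B4} are the case $(2,9)$.
\item The polynomial vector fields tangent to $\Sigma$ have a basis, as in the hyperelliptic solutions, only if $m=0$ (Theorem \ref{free}). We therefore lift an arbitrary vector field.
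\item The heat equations with their constant terms, and the theta formula for $\sigma$ (Theorem \ref{heat} and Corollary \ref{theta}).
\item One-dimensionality of the space of power series solutions, with no initial condition (Theorem \ref{uniq}).
\end{enumerate}

The general shape of the operators, and the idea that heat operators commute with period shifts, come from \cite{BL04,BL08}. Our residue formula is a version of Rauch's variational formula \cite{Ra} and of the Virasoro action on moduli of curves \cite{KNTY}. We normalize the differentials at $\infty$, as one does in Sato's Grassmannian. With this choice a single residue gives the whole Gauss--Manin connection, with no correction terms.

\section{Vector fields in $\mathcal B$}

The terms of highest weight in $x,y$ of $f_x$ and $f_y$ are $-sx^{s-1}$ and $ny^{n-1}$. They are coprime, so $\mathcal A=R[x,y]/(f_x,f_y)$ is a free $R$-module with basis $e_w$, $w\in W$. Division with remainder gives homogeneous identities
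\[
e_vf=\sum_{w\in W}T_{vw}e_w+b_vf_x+c_vf_y,\qquad v\in W,
\]
with $T_{vw}\in R$ and $b_v,c_v\in R[x,y]$. Put $\Delta=\det T$.

\begin{lem}\label{disc}
The polynomial $\Delta$ is irreducible of weight $2gns$, and $\Sigma=\{\Delta=0\}$. For generic $\lambda\in\Sigma$ the affine curve has exactly one singular point, a node.
\end{lem}

\begin{proof}
The polynomial $\Delta$ is the product of the $2g$ critical values of $f$, counted with multiplicity. This gives its weight and its zero set, and shows that it is monic in $\lambda_{ns}$. For generic $f$ of the form $p(y)-q(x)$ the critical values are distinct, so $\Delta$ has no multiple factors. Hence at a generic point of $\Sigma$ zero is a simple critical value, which means a single node.

The equations $f=f_x=f_y=0$ can be solved for the coefficients of $1$, $x$ and $y$ (for $n=2$ the last equation is $y=0$). Thus $\Sigma$ is the image of an affine space, and is irreducible.
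\end{proof}

Let $L$ be a holomorphic vector field on an open subset of $\mathbb C^N$. Put $\ell_w=L\lambda_{ns-w}$ for $w<ns$ and $\ell_w=0$ for $w>ns$, and define
\begin{equation}\label{abc}
(a_v)=-(\ell_w)\,T^{-1},\qquad a=\sum_v a_ve_v,\quad b=\sum_v a_vb_v,\quad c=\sum_v a_vc_v .
\end{equation}
Since $Lf=-\sum\ell_we_w$, we have
\begin{equation}\label{lift}
Lf+bf_x+cf_y=af.
\end{equation}
For the Euler field $L_0=\sum k\lambda_k\,\partial/\partial\lambda_k$ we get $a=ns$, $b=nx$, $c=sy$.

\begin{lem}\label{tang}
We have $L\ln\Delta=\tr a$, the trace of multiplication by $a$ in $\mathcal A$. The field $L$ is tangent to $\Sigma$ if and only if all $a_v$ are holomorphic.
\end{lem}

\begin{proof}
If $\kappa(\lambda)$ is the value of $f$ at a nondegenerate critical point $P(\lambda)$, then
\begin{equation}\label{crit}
L\kappa=(Lf)(P)=a(P)\,\kappa .
\end{equation}
Summing $L\kappa/\kappa$ over the critical points for generic $\lambda$ gives the first claim. It implies that $L$ is tangent to $\Sigma$ if $a$ is holomorphic.

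Conversely, let $L$ be tangent to $\Sigma$. Near a generic point of $\Sigma$ the algebra $\mathcal A$, taken with holomorphic coefficients, is a product of two factors. The first is evaluation at the critical point near the node, and $f$ is invertible in the second. The first component of $a=Lf/f$ is $L\kappa/\kappa$, which is holomorphic. So the meromorphic functions $a_v$ have no polar divisor.
\end{proof}

Denote by $\mathscr L_b$ the Lie algebra of polynomial vector fields tangent to $\Sigma$. It contains all $\Delta\,\partial/\partial\lambda_k$. By Lemma \ref{tang} it consists of the fields
\begin{equation}\label{Lb}
L=-\sum_{v}\sum_{w<ns}a_vT_{vw}\frac{\partial}{\partial\lambda_{ns-w}},\qquad a_v\in R,\qquad \sum_va_vT_{vw}=0\ \text{ for } w>ns.
\end{equation}

\begin{thm}\label{free}
The $R$-module $\mathscr L_b$ is free if and only if $m=0$.
\end{thm}

\begin{proof}
For $m=0$ there are no conditions on $a_v$ in \eqref{Lb}. This case is classical, see \cite{Sa}.

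Let $m>0$, so that $n\geqslant3$. By \eqref{Lb}, $\mathscr L_b$ is the kernel of a graded map $R^{2g}\to R^m$ with cokernel $K=\mathcal A/(f\mathcal A+\sum_{w<ns}Re_w)$. The support of $K$ is the locus where the family is not versal, cf.\ \cite{Da}. It contains $0$, since $T(0)=0$. If $\mathscr L_b$ were free, $K$ would have projective dimension at most $2$. Its support would then be a weighted cone of codimension at most $2$. Hence it would contain a nonzero point of the three-dimensional subspace
\[
f=y^n-x^s-\mu_0-\mu_1x-\mu_2y .
\]
On this subspace the ideal $(f,f_x,f_y)$ contains $\mu_0+(1-\frac1s)\mu_1x+(1-\frac1n)\mu_2y$. If $\mu_1\ne0$, the quotient by this ideal is spanned by $1,y,\dots,y^{n-2}$. If $\mu_2\neq0$, it is spanned by $1,x,\dots,x^{s-2}$. If only $\mu_0\ne0$, it is zero. In each case the fiber of $K$ vanishes, a contradiction.
\end{proof}

\begin{ex}
For $(n,s)=(3,7)$ the only element of $W$ above $21$ is $22$. We have $T_{3,22}=-\frac2{21}\lambda_2$ and $T_{6,22}=-\frac5{21}\lambda_5$. So $a=2\lambda_2x^2-5\lambda_5x$ defines a field in $\mathscr L_b$, while $a=x$ and $a=x^2$ do not.
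\end{ex}

\section{Lie algebra of derivations}

Take the local parameter $t$ at $\infty$ with $x=t^{-n}$, $y=t^{-s}(1+O(t))$, and put $\Omega=-dx/f_y$. For a multi-index $r=(r_k)$ let $j(r)$ be the degree in $y$ of $\prod_k e_{ns-k}^{r_k}$.

\begin{lem}
For $e_w=x^iy^j$ we have
\begin{equation}\label{series}
e_w\Omega=\sum_r\frac{\lambda^r}{r!}\prod_{p=1}^{|r|}\Big(\frac{j+1+j(r)}n-p\Big)\,t^{\,2g-2-w+\wt\lambda^r}\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write $f=y^n-x^s-F$. For small $t$, integration over the circle $|t^sy-1|=1/n$ gives
\[
\frac{y^j}{f_y}=\sum_{k\geqslant0}\frac1{2\pi i}\oint\frac{y^jF^k\,dy}{(y^n-x^s)^{k+1}} .
\]
Taking $y^n$ as the variable, we find that the residue of $y^l(y^n-x^s)^{-k-1}dy$ at $y=t^{-s}$ is $\frac1n\binom{(l+1)/n-1}{k}t^{-s(l+1-n-nk)}$. It remains to expand $F^k$ and multiply by $-x^idx$.
\end{proof}

The semigroup $S$ is symmetric, so $I=\{2g-1-w:w\in S\}$ is the union of $G$ and the negative integers. For $k,l\in I$ let $M_{kl}\in R$ be the coefficient of $t^{l-1}dt$ in the series \eqref{series} for $w=2g-1-k$. The matrix $M$ is unitriangular. Define the finite sums
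\[
\xi_k=\sum_{l\in I,\ l\geqslant k}(M^{-1})_{kl}\,e_{2g-1-l}\,\Omega\quad(k\in I),\qquad\qquad \rho_k=-k\,\xi_{-k}\quad(k\in G).
\]
For $\lambda\in\mathcal B$ these differentials are regular outside $\infty$, so they have no term $dt/t$. From now on the indices of $\xi$, $\rho$, $u$ run over $G$. By construction,
\begin{equation}\label{norm}
\xi_k=d\Big(\frac{t^k}k+\sum_{j\in S,\ j>0}*\,t^j\Big),\qquad \rho_k=d\Big(t^{-k}+\sum_{j\in S,\ j>0}*\,t^j\Big),
\end{equation}
where the asterisks stand for elements of $R$. For the intersection pairing $\langle\xi,\xi'\rangle=\res_{t=0}(\int\xi)\,\xi'$ this gives
\begin{equation}\label{sympl}
\langle\xi_k,\xi_l\rangle=\langle\rho_k,\rho_l\rangle=0,\qquad\langle\rho_k,\xi_l\rangle=\delta_{kl}.
\end{equation}

Let $u_k$ be the coordinates in $\mathbb C^g$ given by the holomorphic differentials $\xi_k$. Put $\wt u_k=-k$ and $\partial_k=\partial/\partial u_k$. For a cycle $C$ on $\mathcal V_\lambda$ put
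\[
\omega_k(C)=\int_C\xi_k,\qquad\eta_k(C)=\int_C\rho_k,\qquad D_C=\sum_k\big(\omega_k(C)\,\partial_k-\eta_k(C)\,u_k\big).
\]
Thus $(\exp D_C)\varphi(u)=e^{-\eta\cdot(u+\omega/2)}\varphi(u+\omega)$. By \eqref{sympl} and Riemann's bilinear relations,
\begin{equation}\label{leg}
[D_C,D_{C'}]=2\pi i\;C\circ C' .
\end{equation}
In particular, the $D_C$ span the same space as the operators $u_k,\partial_k$.

We use two known properties of the sigma function $\sigma(u,\lambda)$, see \cite[Section 5]{N}.
\begin{itemize}
\item[(A)] It is holomorphic in $\mathbb C^g\times\mathcal B$, and $(\exp D_C)\sigma=\pm\sigma$ with signs given by the Riemann characteristic. For fixed $\lambda$, an entire function that satisfies the same relations for a generating set of cycles is proportional to $\sigma$.
\item[(B)] It lies in $R[[u]]$, the polynomial $\sigma(u,0)$ is nonzero, and $\sigma$ is homogeneous of weight $-d$, where
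\[
d=\sum_{k\in G}k-\frac{g(g-1)}2=\frac{(n^2-1)(s^2-1)}{24}.
\]
\end{itemize}
In \cite{N} a different symplectic basis with homogeneous polynomial coefficients is used. Its holomorphic part is $e_{2g-1-k}\Omega$, which corresponds to the coordinates $z_k=\sum_{l\in G}M_{kl}u_l$. Passing to our basis makes this substitution and multiplies $\sigma$ by the exponential of a quadratic form in $u$. The coefficients of the form are pairings of the two systems of second kind differentials, hence homogeneous elements of $R$. So (A) and (B) hold in our basis too.

Put $\zeta_k=\partial_k\ln\sigma$ and $\wp_{k_1\dots k_p}=-\partial_{k_1}\cdots\partial_{k_p}\ln\sigma$ for $p\geqslant2$. Let $\mathcal P\subset\mathcal F$ be the $R$-algebra generated by all $\wp_{k_1\dots k_p}$. For a vector field $L$, with $b$ given by \eqref{abc}, we set
\begin{equation}\label{res}
\alpha_{kl}=\res_{t=0}\frac{b\,\xi_k\xi_l}{dx},\qquad
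\beta_{kl}=\res_{t=0}\frac{b\,\rho_k\xi_l}{dx},\qquad
\gamma_{kl}=\res_{t=0}\frac{b\,\rho_k\rho_l}{dx}.
\end{equation}
These matrices are linear in $L$ over functions of $\lambda$. For $L\in\mathscr L_b$ their entries lie in $R$.

\begin{thm}\label{main}
For every $(n,s)$ and every holomorphic vector field $L$ in $\mathcal B$, the operator
\begin{equation}\label{hat}
\widehat L=L+\sum_{k,l}(\alpha_{kl}\zeta_l-\beta_{lk}u_l)\,\partial_k
\end{equation}
is a derivation of $\mathcal F$. No other matrices $\alpha(\lambda),\beta(\lambda)$ have this property. Thus the $g$ fields $\partial_k$ and the lifts of the $N$ fields $\partial/\partial\lambda_k$ solve the problem of differentiation. Moreover,
\begin{equation}\label{ric}
\widehat L\wp_{ij}=\sum_{k,l}\alpha_{kl}\Big(\wp_{ik}\wp_{jl}-\frac12\wp_{ijkl}\Big)+\sum_k(\beta_{ik}\wp_{jk}+\beta_{jk}\wp_{ik})+\gamma_{ij},
\end{equation}
and $\widehat L\mathcal P\subset\mathcal P$ for $L\in\mathscr L_b$.
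\end{thm}

\begin{thm}\label{comm}
Let $\alpha,\beta$ correspond to $L$, and let $\alpha'$ correspond to $L'$. Then
\begin{align}
[\partial_j,\widehat L]&=-\sum_k\Big(\beta_{jk}+\sum_l\alpha_{kl}\wp_{jl}\Big)\partial_k,\label{c1}\\
[\widehat L,\widehat{L'}]&=\widehat{[L,L']}+\frac12\sum_{i,j,k,l}(\alpha_{ij}\alpha'_{kl}-\alpha'_{ij}\alpha_{kl})\,\wp_{ijl}\,\partial_k .\label{c2}
\end{align}
\end{thm}

Both theorems are proved in Section \ref{s4}.

\begin{ex}\label{ell}
For $(n,s)=(2,3)$ take $L_2=6\lambda_6\,\partial/\partial\lambda_4-\frac43\lambda_4^2\,\partial/\partial\lambda_6$. Then $a=6x$ and $b=2x^2+\frac43\lambda_4$. Formula \eqref{res} gives $\alpha=-1$, $\beta=0$, $\gamma=\lambda_4/3$. We obtain the operator $L_2-\zeta_1\partial_1$ of \cite{FS}.
\end{ex}

\begin{ex}
For $(n,s)=(2,9)$ the field $L_2$ of \cite{B4} has $a=18x$ and $b=2x^2+\frac49\lambda_4$. Let $h_k$ be the coefficient of $t^8dt$ in $\xi_k$. Then
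\[
\widehat L_2=L_2-\zeta_1\partial_1-\sum_{l=1,3,5,7}l\,u_l\Big(\partial_{l+2}+\frac29\lambda_4\partial_{l-2}\Big),\qquad \partial_{-1}=0,\quad\partial_9=\sum_kh_k\partial_k .
\]
Here $z_3=u_3-\frac12\lambda_4u_7$, $z_5=u_5$, $z_7=u_7$ and $h_5=-\frac12\lambda_4$. So, for instance, $\widehat L_2z_5=-3z_3+\frac49\lambda_4z_7$, in agreement with \cite{B4}.
\end{ex}

\section{Lie algebra of heat operators}

\begin{lem}\label{GM}
For every cycle $C$ we have
\[
L\omega_k=\sum_l(\alpha_{kl}\eta_l-\beta_{lk}\omega_l),\qquad L\eta_k=\sum_l(\beta_{kl}\eta_l-\gamma_{kl}\omega_l).
\]
\end{lem}

\begin{proof}
By \eqref{lift}, the field $V=L+b\,\partial_x+c\,\partial_y$ is tangent to the family of affine curves. Let $\xi=\phi\,dt$ and $\xi'=\phi'dt$ be any two of the differentials \eqref{norm}. Then $L\int_C\xi=\int_C\mathrm{Lie}_V\xi$, where the fiberwise differential $\mathrm{Lie}_V\xi$ is regular outside $\infty$.

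In the coordinates $(t,\lambda)$ we have $V=L+v\,\partial_t$, where $v\,dx/dt=b$. Therefore
\[
\mathrm{Lie}_V\xi=(L\phi)\,dt+d(v\phi).
\]
By \eqref{norm}, the series $\int(L\phi)\,dt$ contains only powers $t^j$ with $j\in S$. The only possible polar term of $\phi'$ is a multiple of $t^{-k-1}$ with $k\notin S$. Hence $(L\phi)\,dt$ does not contribute to the pairing with $\xi'$, and
\[
\langle\mathrm{Lie}_V\xi,\xi'\rangle=\res_{t=0}v\phi\phi'dt=\res_{t=0}\frac{b\,\xi\xi'}{dx}.
\]
By \eqref{sympl}, any cohomology class $\vartheta$ equals $\sum_l(\langle\vartheta,\xi_l\rangle\rho_l-\langle\vartheta,\rho_l\rangle\xi_l)$. Apply this to $\mathrm{Lie}_V\xi$ and integrate over $C$.
\end{proof}

Call an operator \emph{linear} if it is a linear combination of the $u_k$ and $\partial_k$. Call it \emph{quadratic} if it is a linear combination of anticommutators of linear operators. The coefficients may depend on $\lambda$. For fixed $\lambda$ the quadratic operators form a Lie algebra, and its adjoint action on linear operators identifies it with $\mathfrak{sp}_{2g}$. We set
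\begin{gather*}
H_L=\sum_{k,l}\Big(\frac12\alpha_{kl}\partial_k\partial_l-\beta_{lk}u_l\partial_k+\frac12\gamma_{kl}u_ku_l\Big)-\frac12\tr\beta,\\
\nabla_L=L+H_L,\qquad\qquad \mathcal Q_L=\nabla_L+\frac18L\ln\Delta=\nabla_L+\frac18\tr a.
\end{gather*}
The operator $H_L$ is quadratic.

\begin{lem}\label{flat}
We have $[\nabla_L,D_C]=0$ and $[\nabla_L,\nabla_{L'}]=\nabla_{[L,L']}$.
\end{lem}

\begin{proof}
We have $[H_L,\partial_j]=\sum_k(\beta_{jk}\partial_k-\gamma_{jk}u_k)$ and $[H_L,u_j]=\sum_k(\alpha_{jk}\partial_k-\beta_{kj}u_k)$. With Lemma \ref{GM} this gives $[H_L,D_C]=-[L,D_C]$. The operator $[\nabla_L,\nabla_{L'}]-\nabla_{[L,L']}$ is quadratic and commutes with all $D_C$, so it is zero.
\end{proof}

\begin{thm}\label{heat}
For every $(n,s)$ and every $L$ we have $\mathcal Q_L\sigma=0$.
\end{thm}

\begin{proof}
By Lemma \ref{flat}, $\nabla_L$ commutes with $\exp D_C$. By (A), $\nabla_L\sigma=\varpi(L)\,\sigma$ for a holomorphic $1$-form $\varpi$ in $\mathcal B$. This form is closed, again by Lemma \ref{flat}.

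By (B), some monomial in $u$ enters $\sigma$ with a nonzero constant coefficient. Comparing the coefficients of this monomial, we get $\varpi(L)\in R$ for $L\in\mathscr L_b$. In particular, the form $\Delta\varpi$ is polynomial. A closed form with a simple pole along an irreducible hypersurface has a constant residue. Hence $\varpi-\nu\,d\ln\Delta$ is a polynomial form for some $\nu\in\mathbb C$.

For the Euler field, \eqref{norm} and \eqref{res} give $\alpha=\gamma=0$ and $\beta_{kl}=k\delta_{kl}$. Thus by (B)
\[
\varpi(L_0)=-d-\frac12\sum_{k\in G}k=-\frac{3d}2-\frac{g(g-1)}4=-\frac{gns}4 .
\]
Since this is a constant and $d\varpi=0$, the form $\varpi$ has weight $0$. A polynomial $1$-form of weight $0$ vanishes, so $\varpi=\nu\,d\ln\Delta$. Finally, $L_0\ln\Delta=2gns$ gives $\nu=-1/8$.
\end{proof}

\begin{cor}\label{theta}
Let $A_j,B_j$ be a canonical basis of cycles. Let $\omega,\eta$ be the matrices of $A$-periods, $\tau$ the normalized period matrix, and $[\varepsilon]$ the Riemann characteristic. Then
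\[
\sigma=\mathrm{const}\cdot\Delta^{-1/8}(\det\omega)^{-1/2}\exp\Big(\frac12u^\top\eta\omega^{-1}u\Big)\,\theta[\varepsilon](\omega^{-1}u,\tau),
\]
where the first factor is locally constant in $\lambda\in\mathcal B$.
\end{cor}

\begin{proof}
The function $\psi=(\det\omega)^{-1/2}\exp(\frac12u^\top\eta\omega^{-1}u)$ spans the common kernel of the $D_{A_j}$. So $\nabla_L\psi/\psi$ does not depend on $u$. At $u=0$ it equals
\[
\tfrac12\big(-L\ln\det\omega+\tr(\alpha\eta\omega^{-1})-\tr\beta\big),
\]
which is zero by Lemma \ref{GM}. By \eqref{leg}, for $\nu\in\mathbb R^g$ we have
\[
\exp\Big(\sum\nu_jD_{B_j}\Big)\psi=\psi\,\exp(\pi i\,\nu^\top\tau\nu+2\pi i\,\nu^\top\omega^{-1}u).
\]
Hence $\nabla_L$ annihilates every term of the series $\psi\,\theta[\varepsilon]$, and $\mathcal Q_L$ annihilates $\Delta^{-1/8}\psi\,\theta[\varepsilon]$. By (A), the ratio of $\sigma$ to this function depends only on $\lambda$. By Theorem \ref{heat} it is locally constant.
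\end{proof}

\begin{thm}\label{uniq}
Let $(n,s)$ be arbitrary. If a formal series $\varphi\in\mathbb C[[u,\lambda]]$ satisfies $\mathcal Q_L\varphi=0$ for all $L\in\mathscr L_b$, then $\varphi$ is a constant multiple of $\sigma$.
\end{thm}

The proof is in Section \ref{s5}. Since $\mathcal Q_L$ is $R$-linear in $L$, it is enough to impose the equations for any $N$ fields of $\mathscr L_b$ that are independent at a generic point.

\section{Proof of Theorems \ref{main} and \ref{comm}}\label{s4}

Let $F\in\mathcal F$ and $\omega=\omega(C)$. Applying $L$ to $F(u+\omega,\lambda)=F(u,\lambda)$, we get
\[
(LF)(u+\omega)=(LF)(u)-\sum_k(L\omega_k)\,\partial_kF(u).
\]
By (A), $\zeta_l(u+\omega)=\zeta_l(u)+\eta_l$. By Lemma \ref{GM}, the coefficient of $\partial_k$ in \eqref{hat} therefore increases by $L\omega_k$ under this shift. So $\widehat LF\in\mathcal F$.

Suppose that an operator
\begin{equation}\label{zero}
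\sum_{k,l}\big(A_{kl}(\lambda)\zeta_l+B_{kl}(\lambda)u_l\big)\partial_k
\end{equation}
preserves $\mathcal F$. The $\wp$-functions provide local coordinates on the Jacobian off the theta divisor, so the coefficients of this operator are periodic. Then $A\eta(C)+B\omega(C)=0$ for all $C$, and $A=B=0$ by \eqref{leg}. This proves the uniqueness of $\alpha$ and $\beta$.

Formula \eqref{c1} follows from \eqref{hat} and $\partial_j\zeta_l=-\wp_{jl}$. Next, Theorem \ref{heat} says that
\[
L\ln\sigma+\sum_{k,l}\Big(\frac12\alpha_{kl}(\zeta_k\zeta_l-\wp_{kl})-\beta_{lk}u_l\zeta_k+\frac12\gamma_{kl}u_ku_l\Big)
\]
does not depend on $u$. Applying $\partial_i$, we obtain
\begin{equation}\label{zeta}
\widehat L\zeta_i=\frac12\sum_{k,l}\alpha_{kl}\wp_{ikl}+\sum_k(\beta_{ik}\zeta_k-\gamma_{ik}u_k).
\end{equation}
Now $\widehat L\wp_{ij}=-\partial_j\widehat L\zeta_i+[\partial_j,\widehat L]\zeta_i$, which is \eqref{ric}. For $L\in\mathscr L_b$, formulas \eqref{ric} and \eqref{c1} give $\widehat L\wp_{k_1\dots k_p}\in\mathcal P$ by induction on $p$. This proves Theorem \ref{main}.

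Finally, compute $[\widehat L,\widehat{L'}]$ from \eqref{hat} and \eqref{zeta}. The terms containing $\wp$-functions form the sum in \eqref{c2}. The other terms in the coefficients of the $\partial_k$ are linear in $\zeta$ and $u$. So the difference of the two sides of \eqref{c2} is a derivation of $\mathcal F$ of the form \eqref{zero}, and it vanishes. \hfill$\square$

\section{Proof of Theorem \ref{uniq}}\label{s5}

We have $\mathcal Q_{L_0}=L_0-\sum ku_k\partial_k+d$. Hence $\varphi$ is homogeneous of weight $-d$ and lies in $R[[u]]$. By linearity, $\mathcal Q_L\varphi=0$ for every local holomorphic field $L$ tangent to $\Sigma$. By Lemma \ref{tang}, such an operator $\mathcal Q_L$ has holomorphic coefficients.

We use a curve with $g$ nodes to show that $\varphi$ converges. We then use a curve with a cusp to show that $\varphi$ is quasi-periodic.

\begin{lem}\label{nodes}
Near some $\lambda^0\in\Sigma$ there are holomorphic fields $Z_1,\dots,Z_g$ tangent to $\Sigma$ with the following property. At $\lambda^0$ the form $\sum\alpha_{kl}p_kp_l$ of the field $Z_j$ equals $-r_j(p)^2$, where $r_1,\dots,r_g$ is a basis of linear forms in $p\in\mathbb C^g$.
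\end{lem}

\begin{proof}
Let $\mathrm T_k$ be the monic Chebyshev polynomials, $\mathrm T_k(2\cos\vartheta)=2\cos k\vartheta$. Let $\lambda^0$ correspond to $f=\mathrm T_n(y)-\mathrm T_s(x)$. The critical points $(2\cos\frac{\pi k}s,2\cos\frac{\pi l}n)$, $0<k<s$, $0<l<n$, are nondegenerate. Those with $k+l$ even lie on the curve, so it has $g$ nodes $P_1,\dots,P_g$. The curve is irreducible, having one branch at $\infty$. It is rational, being parametrized by $x=\mathrm T_n(z)$, $y=\mathrm T_s(z)$.

Write $\xi=\sum p_k\xi_k=h\Omega$, so that $h$ runs over the span of the $e_w$ with $w\leqslant2g-2$. On the normalization, $\xi$ has at most simple poles, at the two points over each $P_j$. The residues there are $\pm r_j(p)$, where $r_j(p)$ is a nonzero constant times $h(P_j)$. There are no nonzero holomorphic differentials on $\mathbb P^1$, so the forms $r_j$ are independent.

Let $\kappa_j(\lambda)$ be the critical value of $f$ near $P_j$. Since $\partial\kappa_j/\partial\lambda_{ns-w}=-e_w(P_j)$ at $\lambda^0$, the $\kappa_j$ can be included in a system of local coordinates. Locally $\Sigma=\{\kappa_1\cdots\kappa_g=0\}$. Put $Z_j=\kappa_j\,\partial/\partial\kappa_j$. By \eqref{crit}, this field has $a(P_i)=\delta_{ij}$.

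The field $Z_j$ vanishes at $\lambda^0$, so there $V=b\,\partial_x+c\,\partial_y$ satisfies $Vf=af$. In coordinates at $P_i$ with $f=XY$, this means $V=AX\partial_X+BY\partial_Y$ with $A+B=a$. The differential $b\,\xi^2/dx=\xi(V)\,\xi$ thus has residues $A(P_i)r_i^2$ and $B(P_i)r_i^2$ over $P_i$, and no other poles except $\infty$. Its residue at $\infty$ is $-\sum_ia(P_i)r_i^2=-r_j^2$.
\end{proof}

\begin{lem}
The series $\varphi$ is an entire function of $(u,\lambda)$.
\end{lem}

\begin{proof}
Every form of degree $g+1$ in $p$ lies in the ideal $(r_1^2,\dots,r_g^2)$. Surjectivity of a linear map is an open condition. So on a closed polydisc $U$ around $\lambda^0$, every such form is a combination of the $g$ quadratic forms of the fields $Z_j$, with coefficients of degree $g-1$ in $p$ and holomorphic in $\lambda$. The equations $\mathcal Q_{Z_j}\varphi=0$ now give, for multi-indices $\mu$ with $|\mu|=g+1$,
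\[
\partial^\mu\varphi=\sum_{|\nu|=g-1}X_{\mu\nu}\,\partial^\nu\varphi+\sum_{|\nu|\leqslant g}Y_{\mu\nu}\,\partial^\nu\varphi .
\]
Here the $X_{\mu\nu}$ are holomorphic vector fields in $U$, and the $Y_{\mu\nu}$ are polynomials in $u$ with coefficients holomorphic in $U$.

Fix $r_0>0$ and restrict to a line $u=ru^0$ with $|u^0|\leqslant1$. Let $\Phi(r,\lambda)$ be the vector of all $\partial^\nu\varphi$ with $|\nu|\leqslant g$, where the components with $|\nu|=g$ are multiplied by $\epsilon>0$. Then
\[
\partial_r\Phi=(\epsilon X+Y_\epsilon)\,\Phi .
\]
The matrix $X$ of vector fields in $\lambda$ does not depend on $r$ or $\epsilon$, and $Y_\epsilon$ is a matrix of holomorphic functions. The vector $\Phi(0,\lambda)$ is polynomial and determines the formal solution.

Apply Cauchy's inequality on $k$ nested polydiscs between $U$ and the concentric polydisc $U'$ of half the size. For $|r|\leqslant r_0$ and $\lambda\in U'$, it bounds the $k$-th term of the Picard series by
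\[
\frac{r_0^k}{k!}\,(c_1\epsilon k+c_2)^k\,\sup_U|\Phi(0,\cdot)| .
\]
The constants are uniform in $u^0$, and $c_1$ is independent of $\epsilon$ and $r_0$. Choose $\epsilon$ with $3c_1\epsilon r_0<1$. Then the Picard series converges uniformly.

Consequently, for every $r_0$, the part of $\varphi$ of degree $k$ in $u$ is $O(r_0^{-k})$ on $\{|u|\leqslant1\}\times U'$. By homogeneity this part is a polynomial in $\lambda$ of degree at most $(2g-1)k$. When $U'$ is dilated by a factor $\Lambda>1$, its maximum grows at most by the factor $\Lambda^{(2g-1)k}$. Since $r_0$ is arbitrary, $\varphi$ converges everywhere.
\end{proof}

\begin{lem}\label{cusp}
There are a point $\lambda\in\mathcal B$ and a vanishing cycle $\delta$ on $\mathcal V_\lambda$ such that $(\exp D_\delta)\varphi=-\varphi$ at this $\lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: a cuspidal curve.} Put $p=y^2$ if $n=2$, and otherwise $p=y^n+c_0y^2$ with small $c_0\neq0$. Put $q=x^3$ if $s=3$, and otherwise $q=x^s+x^3$. The only singular point of the curve $p(y)=q(x)$ is an ordinary cusp at the origin. After a translation of $x$ and $y$ this curve belongs to our family.

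Adding linear functions of $x$ to $q$, we get a plane in $\mathbb C^N$ that unfolds the cusp miniversally. So there are local coordinates $\mu=(\mu_4,\mu_6)$ in this plane, and coordinates $X,Y$ near the cusp depending on $\mu$, such that
\[
f=Y^2-X^3-\mu_4X-\mu_6 .
\]
We work in this plane near $\mu=0$. Objects attached to the elliptic curve with this equation carry the superscript $0$, and its Abelian variable is $z$. Being the product of the remaining critical values up to a constant, $\Delta/\Delta^0$ is holomorphic and nonzero.

\emph{Step 2: splitting off the elliptic factor.} Choose a basis of cycles with $C_1,C_2$ in the Milnor fiber of the cusp and $C_3,\dots,C_{2g}$ outside it. The operators $D_{C_3},\dots,D_{C_{2g}}$ are holomorphic at $\mu=0$.

Near the cusp each differential \eqref{norm} equals $\phi(X,\mu)\,dX/2Y$ modulo exact forms, with $\phi$ holomorphic. The identities
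\[
d(X^jY)=\big((2j+3)X^{j+2}+(2j+1)\mu_4X^j+2j\mu_6X^{j-1}\big)\frac{dX}{2Y}
\]
reduce $X^jdX/2Y$ to a combination of $dX/2Y$ and $X\,dX/2Y$. The coefficients are polynomials in $\mu$. For any given $r>0$ they are $O(r^j)$ when $\mu$ is small. So $\phi$ can be reduced term by term. Therefore
\[
D_C=\omega^0(C)\,\mathsf p-\eta^0(C)\,\mathsf q\qquad\text{for }C\in\mathbb ZC_1+\mathbb ZC_2,
\]
with linear operators $\mathsf p,\mathsf q$ holomorphic at $\mu=0$. Relation \eqref{leg}, for our curve and for the elliptic one, shows that $[\mathsf p,\mathsf q]=1$ and that $\mathsf p,\mathsf q$ commute with $D_{C_3},\dots,D_{C_{2g}}$.

Thus $\mathsf p,\mathsf q,D_{C_3},\dots,D_{C_{2g}}$ have a constant nondegenerate matrix of commutators. They form a holomorphic frame of linear operators, also at $\mu=0$. Hence there is a unique holomorphic $1$-form $H'$, with values in quadratic operators, such that every $L+H'_L$ commutes with this frame. The connection
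\[
\nabla'_L=L+H'_L+\tfrac18L\ln(\Delta/\Delta^0)
\]
is holomorphic at $\mu=0$. It is flat, since its curvature is quadratic and commutes with the frame.

Let $H^0_L(\mathsf p,\mathsf q)$ be $H^0_L$ with $\partial_z,z$ replaced by $\mathsf p,\mathsf q$. By Lemma \ref{flat} in genus one, $L+H'_L+H_L^0(\mathsf p,\mathsf q)$ commutes with all $D_C$. So it equals $\nabla_L$. For the two elliptic fields $L_0^0$ and $L_2^0$ (see Example \ref{ell}), our equations become
\begin{equation}\label{W}
\big(\nabla'_{L_0^0}-\mathsf q\mathsf p+1\big)\varphi=0,\qquad
\big(\nabla'_{L_2^0}-\tfrac12\mathsf p^2+\tfrac16\mu_4\mathsf q^2\big)\varphi=0 .
\end{equation}

\emph{Step 3: solving \eqref{W}.} Consider formal series in $\mu$ whose coefficients are entire functions of $u$, and let $E$ be the space of $\nabla'$-horizontal series. Since $\nabla'$ is flat and holomorphic, the space of all series is $E[[\mu]]$. In this description $\nabla'_L$ acts as $L$, and $\mathsf p,\mathsf q$ act on the coefficients in $E$.

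Let $\psi$ be the lowest component, of weight $k\geqslant0$ in $\mu$, of a nonzero solution of \eqref{W} in $E[[\mu]]$. The field $L^0_2$ raises the weight by $2$, so
\[
\mathsf q\mathsf p\,\psi=(k+1)\psi,\qquad\mathsf p^2\psi=0 .
\]
The first equation shows that $\mathsf p\psi\neq0$. Applying $\mathsf p$ to it gives $k\,\mathsf p\psi=0$, so $k=0$. Thus a solution is determined by its constant term, and this term has the form $\mathsf q\chi$ with $\chi\in E$, $\mathsf p\chi=0$.

The map $\mathbb C[z]\to E$, $h\mapsto h(\mathsf q)\chi$, takes the action of $\partial_z,z$ to that of $\mathsf p,\mathsf q$. The Weierstrass function $\sigma^0=z+\cdots$ lies in $\mathbb C[z][[\mu]]$ and satisfies the genus one equations. So $\sigma^0(\mathsf q,\mu)\chi$ solves \eqref{W} and has constant term $\mathsf q\chi$. We conclude that, for some such $\chi$,
\begin{equation}\label{fact}
\varphi=\sigma^0(\mathsf q,\mu)\,\chi\quad\text{in }E[[\mu]].
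\end{equation}

\emph{Step 4: quasi-periodicity.} Substitute $\mu_4=-3\epsilon^4$, $\mu_6=2\epsilon^6+\kappa$. For $\kappa=0$ and $\epsilon\neq0$ the curve has a node at $X=\epsilon^2$. Let $\delta$ be its vanishing cycle. By homogeneity, $\epsilon\,\omega^0(\delta)$ and $\epsilon^{-1}\eta^0(\delta)$ are convergent power series in $\kappa/\epsilon^6$. The first has a nonzero constant term. We use the classical expansion \cite[Chapter 21]{WW}
\[
\sigma^0=\frac{\omega^0\,e^{\eta^0z^2/2\omega^0}}{\pi\prod_{k\geqslant1}(1-Q^k)^3}\sum_{j\geqslant0}(-1)^jQ^{j(j+1)/2}\sin\frac{(2j+1)\pi z}{\omega^0},
\]
where $Q=e^{2\pi i\tau^0}$ is holomorphic in $\kappa$ and vanishes at $\kappa=0$. The square of $D^0_\delta=\omega^0\partial_z-\eta^0z$ multiplies the $j$-th term by $-(2j+1)^2\pi^2$. Hence, for every $K\geqslant1$,
\[
\Pi_K(D_\delta^0)\,\sigma^0\equiv0\pmod{\kappa^K},\qquad\text{where}\quad\Pi_K(D)=\prod_{j=0}^{K-1}\big(D^2+(2j+1)^2\pi^2\big).
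\]
This is an identity in $\mathbb C[z]((\epsilon))[\kappa]/(\kappa^K)$. By \eqref{fact}, it implies $\Pi_K(D_\delta)\varphi\equiv0\pmod{\kappa^K}$ as a formal Laurent series in $\epsilon$. The coefficients of the powers of $\kappa$ in $\Pi_K(D_\delta)\varphi$ are holomorphic in a fixed punctured disc in $\epsilon$, with at most a pole at $0$. So the congruence holds, for all $K$, at any fixed small $\epsilon\ne0$.

Consider the coefficients of $1,\kappa,\dots,\kappa^{K-1}$ in $\exp(rD_\delta)\varphi$ as functions of $r$. They are annihilated by $\Pi_K(d/dr)$. So they are combinations of the functions $e^{\pm(2j+1)\pi ir}$, and change sign under $r\mapsto r+1$. Thus $(\exp D_\delta+1)\varphi$ is divisible by every power of $\kappa$. It therefore vanishes for all small $\kappa$.
\end{proof}

We now complete the proof. The function $(\exp D_\delta+1)\varphi$ continues to the universal cover of $\mathcal B$, and by Lemma \ref{flat} it is annihilated by all $\mathcal Q_L$. These equations express each of its derivatives in $\lambda$ through derivatives in $u$. By Lemma \ref{cusp} it vanishes for one value of $\lambda$, so it vanishes identically. As $\varphi$ is single-valued, we get
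\begin{equation}\label{anti}
(\exp D_C)\varphi=-\varphi
\end{equation}
for every cycle $C$ in the monodromy orbit of $\delta$.

These cycles generate $H_1(\mathcal V_\lambda,\mathbb Z)$. Indeed, the Milnor fiber of $y^n-x^s$ has genus $g$ and one boundary circle, so for small $\lambda$ it carries all the first homology of $\mathcal V_\lambda$. By the proof of Lemma \ref{disc}, a generic line parallel to the $\lambda_{ns}$-axis gives a Morsification. Its $2g$ vanishing cycles form a basis \cite[Chapter 2]{AGV}. Since $\Sigma$ is irreducible, each of them lies, up to sign, in the orbit of $\delta$.

By Theorem \ref{heat}, relations \eqref{anti} also hold for $\sigma$. By (A), $\varphi=c(\lambda)\,\sigma$ over $\mathcal B$. Then $0=\mathcal Q_L\varphi=(Lc)\,\sigma$ for all $L$, so $c$ is constant. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{FS} \textsc{F.\,G.\,Frobenius, L.\,Stickelberger}, \emph{\"Uber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math., 92 (1882).

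\bibitem{B2} \textsc{V.\,M.\,Buchstaber}, \emph{Polynomial dynamical systems and Korteweg--de Vries equation}, Proc. Steklov Inst. Math., 294 (2016), 176--200.

\bibitem{B3} \textsc{E.\,Yu.\,Bunkova}, \emph{Differentiation of genus 3 hyperelliptic functions}, Eur. J. Math., 4:1 (2018), 93--112.

\bibitem{B4} \textsc{V.\,M.\,Buchstaber, E.\,Yu.\,Bunkova}, \emph{Differentiation of genus 4 hyperelliptic functions}, 2019, arXiv:1912.11379.

\bibitem{BB23} \textsc{E.\,Yu.\,Bunkova, V.\,M.\,Buchstaber}, \emph{Explicit formulas for differentiation of hyperelliptic functions}, Math. Notes, 114:6 (2023), 1151--1162.

\bibitem{BB24} \textsc{V.\,M.\,Buchstaber, E.\,Yu.\,Bunkova}, \emph{Formulas for differentiating hyperelliptic functions with respect to parameters and periods}, Proc. Steklov Inst. Math., 325 (2024), 60--73.

\bibitem{BL04} \textsc{V.\,M.\,Buchstaber, D.\,V.\,Leykin}, \emph{Heat equations in a nonholonomic frame}, Funct. Anal. Appl., 38:2 (2004), 88--101.

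\bibitem{BL08} \textsc{V.\,M.\,Buchstaber, D.\,V.\,Leykin}, \emph{Solution of the problem of differentiation of Abelian functions over parameters for families of $(n,s)$-curves}, Funct. Anal. Appl., 42:4 (2008), 268--278.

\bibitem{EGOY} \textsc{J.\,C.\,Eilbeck, J.\,Gibbons, Y.\,\^Onishi, S.\,Yasuda}, \emph{Theory of heat equations for sigma functions}, Glasgow Math. J. (2025), arXiv:1711.08395.

\bibitem{Ber} \textsc{J.\,Bernatska}, \emph{Abelian function fields on Jacobian varieties}, Axioms, 14:2 (2025), 90, arXiv:2412.05455.

\bibitem{Ra} \textsc{H.\,E.\,Rauch}, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math., 12 (1959), 543--560.

\bibitem{KNTY} \textsc{N.\,Kawamoto, Y.\,Namikawa, A.\,Tsuchiya, Y.\,Yamada}, \emph{Geometric realization of conformal field theory on Riemann surfaces}, Comm. Math. Phys., 116 (1988), 247--308.

\bibitem{Sa} \textsc{K.\,Saito}, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo, Sect. IA Math., 27 (1980), 265--291.

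\bibitem{Da} \textsc{J.\,Damon}, \emph{The versality discriminant and local topological equivalence of mappings}, Ann. Inst. Fourier, 40:4 (1990), 965--1004.

\bibitem{N} \textsc{A.\,Nakayashiki}, \emph{On algebraic expressions of sigma functions for $(n,s)$ curves}, Asian J. Math., 14:2 (2010), arXiv:0803.2083.

\bibitem{WW} \textsc{E.\,T.\,Whittaker, G.\,N.\,Watson}, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{AGV} \textsc{V.\,I.\,Arnold, S.\,M.\,Gusein-Zade, A.\,N.\,Varchenko}, \emph{Singularities of Differentiable Maps}, Vol.~II, Birkh\"auser, Boston, 1988.

\end{thebibliography}
\end{document}
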